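# A sum-of-squares proof of the Ciatti–Cowling theorem on derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciatti and Cowling proved that, apart from explicit exceptions, every root space preserving derivation of the Iwasawa subalgebra $\mathfrak n$ of a real semisimple Lie algebra comes from $\mathfrak m\oplus\mathfrak a$. We give a short, elementary proof. If such a derivation is orthogonal to $\operatorname{ad}(\mathfrak m\oplus\mathfrak a)$, the Jacobi identity forces an explicit sum of squares to vanish. This settles all simple ideals of real rank at least two at once, and reduces rank one to a short computation in linear algebra.

## 1. Introduction

Let $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ be an Iwasawa decomposition of a real semisimple Lie algebra. Let $\mathfrak m$ be the centraliser of $\mathfrak a$ in $\mathfrak k$, and put $\mathfrak g_0=\mathfrak m\oplus\mathfrak a$.

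**Theorem** (Ciatti–Cowling [1]). *The following are equivalent.*

(a) *Every derivation of $\mathfrak n$ that preserves each restricted root space is of the form $\operatorname{ad}(U)|_{\mathfrak n}$ with $U\in\mathfrak g_0$.*

(b) *No simple ideal of $\mathfrak g$ is isomorphic to $\mathfrak{so}(n,1)$ with $n\ge3$, or to $\mathfrak{su}(n,1)$ with $n\ge2$.*

This is the Main Theorem of [1], with the ranges of $n$ made explicit. The algebra $\mathfrak{so}(2,1)\cong\mathfrak{su}(1,1)$ is not an exception, because its $\mathfrak n$ is one-dimensional.

### Earlier proofs

We know of two earlier routes to the theorem.

Ciatti and Cowling split a derivation into symmetric and skew-symmetric derivations, and prove a criterion for a skew-symmetric derivation to extend to $\mathfrak g$. They then reduce to rank two and treat the root systems $A_2$, $B_2$, $BC_2$ and $G_2$ separately. They use Kostant's double transitivity theorem, and they quote the rank one case from Riehm [9] and Saal [10].

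The theorem can also be extracted from Yamaguchi's prolongation theorem ([11]; see also [8, Theorem A.1]). That theorem implies that, outside an explicit list, all graded derivations of the nilradical of a parabolic subalgebra of a complex simple Lie algebra come from the Levi factor. One complexifies, compares the list with the Satake diagrams, and checks the remaining cases. The deduction is short, but the work is contained in Kostant's computation of Lie algebra cohomology [7] and in the inspection of diagrams that produces the list.

### What is new

Our contribution is the proof. It rests on one identity, Lemma 2, which holds for every derivation of $\mathfrak n$ and every simple root.

The proof uses no rank two case analysis, no extension of derivations to $\mathfrak g$, and no cohomology, Casimir operators or highest weight theory. The rank one case is proved rather than quoted. The only inputs are the basic properties of restricted roots and the list of simple algebras of real rank one, recalled in Section 2. The list is not used for ideals of higher rank.

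Some ingredients are borrowed. Passing to a derivation orthogonal to $\operatorname{ad}\mathfrak g_0$ amounts to choosing a harmonic representative, as in Kostant [7], and Lemma 2 is in the spirit of a Bochner formula. The operators $J_Z$ of Section 5 are Kaplan's [4], and their properties in rank one are known from [6, 2]. We prove the properties we need.

## 2. Preliminaries

### Standard facts

For the following facts see [5, Chapter VI] and [3, Chapter X]. "Root" always means restricted root.

Let $\theta$ be the Cartan involution and $B$ the Killing form. Put
$$X^*=-\theta X,\qquad \langle X,Y\rangle=B(X,Y^*).$$
This is an inner product, and
$$[X,Y]^*=[Y^*,X^*],\qquad \langle [X,Y],Z\rangle=\langle Y,[X^*,Z]\rangle .$$
We use these two rules without comment. The decomposition $\mathfrak g=\mathfrak g_0\oplus\bigoplus_\gamma\mathfrak g_\gamma$ is orthogonal, $\mathfrak g_\gamma^*=\mathfrak g_{-\gamma}$, and $\mathfrak n=\bigoplus_{\gamma>0}\mathfrak g_\gamma$. The involution $*$ is $+1$ on $\mathfrak a$ and $-1$ on $\mathfrak m$. Define $H_\gamma\in\mathfrak a$ by $\langle H_\gamma,H\rangle=\gamma(H)$ for $H\in\mathfrak a$, and put $\langle\gamma,\delta\rangle=\delta(H_\gamma)$.

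Every positive root is a sum of simple roots, and no simple root is a sum of two positive roots. Hence, if $\alpha$ is simple,
$$[\mathfrak n,\mathfrak n]\perp\mathfrak g_\alpha,\qquad\text{and}\qquad [\mathfrak g_{-\alpha},\mathfrak g_\gamma]\subseteq\mathfrak n\quad\text{for every positive root }\gamma\ne\alpha. \tag{1}$$

Distinct simple roots have nonpositive inner product. Call a simple root *isolated* if it is orthogonal to all the other simple roots. The isolated simple roots $\alpha$ are exactly those of the simple ideals of real rank one. Such an ideal meets $\mathfrak n$ in $\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha}$, and it is one of the following, with $n\ge2$.

| ideal | $\mathfrak{so}(n,1)$ | $\mathfrak{su}(n,1)$ | $\mathfrak{sp}(n,1)$ | $\mathfrak f_{4(-20)}$ |
|---|---|---|---|---|
| $\dim\mathfrak g_\alpha$ | $n-1$ | $2n-2$ | $4n-4$ | $8$ |
| $\dim\mathfrak g_{2\alpha}$ | $0$ | $1$ | $3$ | $7$ |

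### Two formulae

For $X,Y\in\mathfrak g_\gamma$,
$$[X,Y^*]+[Y,X^*]=2\langle X,Y\rangle H_\gamma. \tag{2}$$
Indeed, the left side lies in $\mathfrak g_0$ and is fixed by $*$, so it lies in $\mathfrak a$. Its inner product with $H\in\mathfrak a$ is $2\gamma(H)\langle X,Y\rangle$.

In particular $[X,X^*]=|X|^2H_\gamma$. Hence, for $X\in\mathfrak g_\gamma$ and $Y\in\mathfrak g_\delta$,
$$|[X^*,Y]|^2-|[X,Y]|^2=\big\langle[[X,X^*],Y],Y\big\rangle=\langle\gamma,\delta\rangle\,|X|^2|Y|^2. \tag{3}$$

Formula (3) gives the following well-known fact.

**Lemma 1.** *The simple root spaces generate $\mathfrak n$.*

*Proof.* Let $\gamma$ be a positive root that is not simple. Since $\langle\gamma,\gamma\rangle>0$, some simple root $\alpha$ satisfies $\langle\alpha,\gamma\rangle>0$. Take $X\neq0$ in $\mathfrak g_\alpha$. By (3), the map $\operatorname{ad}X^*:\mathfrak g_\gamma\to\mathfrak g_{\gamma-\alpha}$ is injective. So $\gamma-\alpha$ is a positive root, by (1), and the transpose $\operatorname{ad}X:\mathfrak g_{\gamma-\alpha}\to\mathfrak g_\gamma$ is surjective. Now use induction on the height of $\gamma$. ∎

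## 3. The identity

Fix an orthonormal basis $\mathcal B$ of $\mathfrak n$ consisting of root vectors. For a derivation $D$ of $\mathfrak n$ and a subset $S\subseteq\mathcal B$, put
$$W_S=\sum_{b\in S}[b^*,Db].$$
Given a simple root $\alpha$, let $E=\mathcal B\cap\mathfrak g_\alpha$ and $F=\mathcal B\setminus E$. In all sums, $e$ and $e'$ run over $E$, and $f$ runs over $F$.

**Lemma 2.** *For every derivation $D$ of $\mathfrak n$ and every simple root $\alpha$,*
$$\langle W_E,W_F\rangle=\sum_{e,f}\big|[f,De]\big|^2+\frac12\sum_{e,e'}\big|D[e,e']\big|^2 .$$

*Proof.* Fix $e\in E$. The Jacobi identity and the Leibniz rule $[e,Df]=D[e,f]+[f,De]$ give
$$[e,W_F]=\sum_f[[e,f^*],Df]+\sum_f[f^*,D[e,f]]+\sum_f[f^*,[f,De]]. \tag{4}$$

We rewrite the first sum. By (1), $[e^*,f]$ lies in $\mathfrak n$, so $[e^*,f]=\sum_{b\in\mathcal B}\langle f,[e,b]\rangle\, b$. Applying $*$ gives
$$[e,f^*]=-\sum_{b\in\mathcal B}\langle f,[e,b]\rangle\, b^*.$$
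Again by (1), each $[e,b]$ lies in the span of $F$, so $\sum_f\langle f,[e,b]\rangle f=[e,b]$. Therefore
$$\sum_f[[e,f^*],Df]=-\sum_{b\in\mathcal B}[b^*,D[e,b]].$$
The terms with $b\in F$ cancel the second sum in (4), leaving
$$[e,W_F]=\sum_f[f^*,[f,De]]-\sum_{e'}[(e')^*,D[e,e']].$$

Take the inner product with $De$ and sum over $e$:
$$\langle W_F,W_E\rangle=\sum_{e,f}\big|[f,De]\big|^2+\sum_{e,e'}\big\langle D[e,e'],[De,e']\big\rangle .$$
Exchanging $e$ and $e'$ shows that the last sum also equals $\sum_{e,e'}\langle D[e,e'],[e,De']\rangle$. By the Leibniz rule, the average of these two expressions is $\frac12\sum_{e,e'}|D[e,e']|^2$. ∎

## 4. Proof that (b) implies (a)

Let $D$ be a root space preserving derivation of $\mathfrak n$. Give $\operatorname{End}(\mathfrak n)$ the inner product $\langle S,T\rangle=\sum_{b\in\mathcal B}\langle Sb,Tb\rangle$. Subtracting from $D$ its orthogonal projection onto $\operatorname{ad}(\mathfrak g_0)|_{\mathfrak n}$, we may assume that $D$ is orthogonal to this subspace. We must then show that $D=0$. By Lemma 1, it suffices to show that $D$ vanishes on $\mathfrak g_\alpha$ for each simple root $\alpha$.

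Orthogonality says that
$$0=\sum_{b\in\mathcal B}\langle Db,[b,U]\rangle=\langle W_{\mathcal B},U\rangle\qquad\text{for all }U\in\mathfrak g_0 .$$
Since $D$ preserves root spaces, $W_{\mathcal B}$ lies in $\mathfrak g_0$. Hence $W_{\mathcal B}=0$.

Fix a simple root $\alpha$. Then $W_F=-W_E$, and Lemma 2 becomes
$$\boxed{\;|W_E|^2+\sum_{e,f}\big|[f,De]\big|^2+\frac12\sum_{e,e'}\big|D[e,e']\big|^2=0.\;} \tag{5}$$
So every term in (5) vanishes.

Suppose that $\alpha$ is not isolated. Choose a simple root $\beta$ with $\langle\alpha,\beta\rangle<0$, and choose $f\in F\cap\mathfrak g_\beta$. By (5) and (3),
$$0=|[f,De]|^2\ge-\langle\alpha,\beta\rangle\,|De|^2\qquad\text{for all }e\in E.$$
Thus $D$ vanishes on $\mathfrak g_\alpha$. **This already proves the theorem when $\mathfrak g$ has no simple ideal of real rank one.**

Suppose that $\alpha$ is isolated. By (b) and the table, either $\dim\mathfrak g_\alpha=1$ or $\dim\mathfrak g_{2\alpha}\in\{3,7\}$. In the first case $E=\{e\}$ and $De=\lambda e$, so $0=W_E=-\lambda H_\alpha$ and $\lambda=0$. In the second case, (5) shows that $A=D|_{\mathfrak g_\alpha}$ satisfies the hypotheses of Lemma 3 below, so $A=0$. ∎

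## 5. Rank one

Let $\alpha$ be an isolated simple root, and let $q=\dim\mathfrak g_{2\alpha}$. For $Z\in\mathfrak g_{2\alpha}$, define $J_Z\in\operatorname{End}(\mathfrak g_\alpha)$ by $J_ZX=[X^*,Z]$. Then
$$\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle\qquad(X,Y\in\mathfrak g_\alpha), \tag{6}$$
so $J_Z$ is skew-symmetric. Since $[X,Z]=0$, formula (3) gives $|J_ZX|^2=2|\alpha|^2|Z|^2|X|^2$. Hence $J_Z^2=-2|\alpha|^2|Z|^2I$.

Choose an orthogonal basis $Z_1,\dots,Z_q$ of $\mathfrak g_{2\alpha}$ with $2|\alpha|^2|Z_i|^2=1$, and write $J_i=J_{Z_i}$. By polarisation,
$$J_i^2=-I,\qquad J_iJ_j=-J_jJ_i\quad(i\ne j). \tag{7}$$

**Lemma 3.** *Suppose that $q\in\{3,7\}$ and that $A\in\operatorname{End}(\mathfrak g_\alpha)$ satisfies*

(i) *$[AX,Y]+[X,AY]=0$ for all $X,Y\in\mathfrak g_\alpha$;*

(ii) *$\sum_e[e^*,Ae]=0$.*

*Then $A=0$.*

*Proof.* **Step 1: $\Omega=J_1J_2\cdots J_q$ is a nonzero scalar.** By (7), $\Omega$ is invertible and $\Omega^{\mathsf T}=(-1)^{q(q+1)/2}\Omega=\Omega$. So it suffices to show that $\Omega$ has only one eigenvalue.

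Since the $J_i$ anticommute,
$$\Omega=\frac1{q!}\sum_{\sigma\in S_q}\operatorname{sgn}(\sigma)\,J_{Z_{\sigma(1)}}\cdots J_{Z_{\sigma(q)}},$$
and the right side is an alternating multilinear function of $Z_1,\dots,Z_q$. If $g\in\exp(\operatorname{ad}\mathfrak m)$, then $g$ is an automorphism that commutes with $*$ and acts on each root space by a rotation. Thus $gJ_Zg^{-1}=J_{gZ}$, and
$$g\Omega g^{-1}=\det(g|_{\mathfrak g_{2\alpha}})\,\Omega=\Omega.$$
As $\mathfrak a$ acts on $\mathfrak g_\alpha$ by scalars, it follows that $\operatorname{ad}\mathfrak g_0$ preserves the eigenspaces of $\Omega$.

Suppose that $X$ and $Y$ are eigenvectors with different eigenvalues, and put $U=[X^*,Y]\in\mathfrak g_0$. Then $[X,U]$ lies in the eigenspace of $X$, so $|U|^2=\langle Y,[X,U]\rangle=0$. But (3) gives $|U|^2\ge|\alpha|^2|X|^2|Y|^2>0$, a contradiction.

**Step 2: $A$ is skew-symmetric and $\sum_e[Ae,e]=0$.** By (i) and (6), $J_iA=-A^{\mathsf T}J_i$. Multiplying by $J_i$ on the left and on the right gives $J_iA^{\mathsf T}=-AJ_i$. Since $q$ is odd, these relations give $\Omega A=-A^{\mathsf T}\Omega$. So $A^{\mathsf T}=-A$ by Step 1, and hence $A$ commutes with every $J_i$.

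For $j\ne i$, the map $J_iA$ therefore anticommutes with the invertible map $J_j$, so it has trace zero. By (6), $\langle Z_i,\sum_e[Ae,e]\rangle=\operatorname{tr}(J_iA)=0$ for every $i$.

**Step 3: $A=0$.** By Step 2,
$$\sum_e\operatorname{ad}(Ae)\operatorname{ad}(e)=\sum_{e,e'}\langle Ae,e'\rangle\operatorname{ad}(e')\operatorname{ad}(e)=\frac12\operatorname{ad}\Big(\sum_e[Ae,e]\Big)=0. \tag{8}$$
Let $X\in\mathfrak g_\alpha$. We have $[X,e^*]=2\langle X,e\rangle H_\alpha-[e,X^*]$ by (2), and $[X,Ae]=[e,AX]$ by (i). So applying $\operatorname{ad}X$ to (ii) gives
$$\begin{aligned}
0&=\sum_e[[X,e^*],Ae]+\sum_e[e^*,[X,Ae]]\\
&=2|\alpha|^2AX+\sum_e[Ae,[e,X^*]]+\sum_e[e^*,[e,AX]].
\end{aligned}$$
The middle term vanishes by (8). Taking the inner product with $AX$, we obtain
$$0=2|\alpha|^2|AX|^2+\sum_e|[e,AX]|^2 .$$
Hence $AX=0$. ∎

## 6. Proof that (a) implies (b)

Suppose that (b) fails. By the table, there is an isolated simple root $\alpha$ with $\dim\mathfrak g_\alpha\ge2$ and $q=\dim\mathfrak g_{2\alpha}\le1$. Choose orthonormal vectors $P,Q\in\mathfrak g_\alpha$, taking $Q=J_1P$ if $q=1$. Define
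$$DX=\langle Q,X\rangle P\qquad(X\in\mathfrak n).$$
This map preserves the root spaces, and it vanishes on $[\mathfrak n,\mathfrak n]$ by (1).

The vector $P$ commutes with every positive root space other than $\mathfrak g_\alpha$. So for $X,Y\in\mathfrak n$ we have $[DX,Y]=0$ if $q=0$, while if $q=1$ formula (6) gives
$$[DX,Y]=\langle Q,X\rangle\langle Q,Y\rangle\,\frac{Z_1}{|Z_1|^2}.$$
In both cases $[DX,Y]$ is symmetric in $X$ and $Y$. Hence $[DX,Y]+[X,DY]=0=D[X,Y]$, and $D$ is a derivation.

Every $U\in\mathfrak g_0$ acts on $\mathfrak g_\alpha$ as a scalar plus a skew-symmetric map, so
$$\langle[U,Q],P\rangle+\langle[U,P],Q\rangle=0.$$
But $\langle DQ,P\rangle+\langle DP,Q\rangle=1$. Thus $D\notin\operatorname{ad}(\mathfrak g_0)|_{\mathfrak n}$, and (a) fails. This completes the proof of the theorem. ∎
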